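\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainhypothesis}[theorem]{Main hypothesis}
\numberwithin{equation}{section}

\newcommand{\DS}{D_{\mathrm{SVG}}}
\newcommand{\DF}{D_{\mathrm{FI}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SVGp}{\textup{(SVG$_+$)}}
\newcommand{\SVGm}{\textup{(SVG$_-$)}}
\newcommand{\FI}{\textup{(FI)}}

\title{The optimal separation between the fast and slow spaces\\ of a sequence of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
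\maketitle

\begin{abstract}
Quas, Thieullen and Zarrabi showed that a sequence of Banach space operators with a singular value gap of rate $\tau$, which is fast invertible with rate $\mu$, has a dominated splitting, and they bounded its angle from below. We determine the smallest possible angle up to a factor $C_d^{1+\mu/\tau}$, where $d$ is the dimension of the fast space. This holds for all $\tau,\mu>0$ and all multiplicative constants above a universal threshold. The exponent $\mu(\mu+4\tau)/2\tau^2$ of the gap constant is lowered to its optimal value $\mu/\tau$, while a factor $e^{-\mu^2/2\tau}$ is shown to be unavoidable. The new bound does not degenerate in the continuous time limit, and it uses only one of the two gap inequalities. The dimensional constant $(2d)^{2000d^3}$ is replaced by $d^{O(d)}$, which is the correct order.
\end{abstract}

\section{Introduction}

Fix $d\geq1$, a real Banach space $X$ with $\dim X>d$, and bounded operators $A_k$ of $X$, $k\in\Z$, possibly non injective. Write $A(k,n):=A_{k+n-1}\cdots A_k$ and $A(k,0):=\Id$. We are interested in equivariant splittings $X=E_k\oplus F_k$ in which a \emph{fast space} $E_k$ of dimension $d$ is expanded exponentially more than a \emph{slow space} $F_k$. The question is how small the \emph{minimal gap}
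\[
\gamma(E_k,F_k):=\inf\{\dist(u,F_k):u\in E_k,\ \|u\|=1\}
\]
can be when only information on the singular values is given. These are defined by
\[
\sigma_r(T):=\sup_{\dim W=r}\ \inf_{u\in W,\,\|u\|=1}\|Tu\|,\qquad \sigma_r(k,n):=\sigma_r(A(k,n)).
\]

\begin{mainhypothesis}\label{hyp}
All $\sigma_d(k,n)$ are positive, and there are $\DS,\DF\geq1$ and $\tau,\mu>0$ such that, for all $k\in\Z$ and $m,n\geq0$,
\begin{gather}
\frac{\sigma_{d+1}(k,n)\,\|A_{k+n}\|}{\sigma_d(k,n+1)}\leq\DS e^{-n\tau},\tag{SVG$_+$}\\
\prod_{r=1}^d\frac{\sigma_r(k-m,m+n)}{\sigma_r(k-m,m)\,\sigma_r(k,n)}\geq\DF^{-1}e^{-m\mu}.\tag{FI}
\end{gather}
We put $\rho:=\mu/\tau$.
\end{mainhypothesis}

Bochi and Gourmelon \cite{BG} proved that a gap in the singular values characterizes domination for invertible matrix cocycles. Blumenthal and Morris \cite{BM} treated injective cocycles on Banach spaces. The fast invertibility property \FI{} is due to Quas, Thieullen and Zarrabi \cite{QTZ}. They assume hypothesis \ref{hyp} and a second gap inequality,
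\begin{equation}
\frac{\|A_k\|\,\sigma_{d+1}(k+1,n)}{\sigma_d(k,n+1)}\leq\DS e^{-n\tau},\tag{SVG$_-$}
\end{equation}
and obtain a splitting with
\begin{equation}\label{eq:QTZ}
\gamma(E_k,F_k)^{-1}\leq5K\DF\Big[\frac{2(3d+7)^2K\DS\DF\,e^\tau}{1-e^{-\tau}}\Big]^{\rho(\rho+4)/2},
\end{equation}
where $K\leq(2d)^{2000d^3}$, and $K=1$ in Hilbert spaces. For invertible matrices in Euclidean space with $\sup\|A_k\|\sup\|A_k^{-1}\|\leq\chi$ and $\sigma_{d+1}(k,n)\leq De^{-n\tau}\sigma_d(k,n)$, property \FI{} holds with $\mu=d\log\chi$, and \cite[Theorem 4]{BM} gives
\begin{equation}\label{eq:BM}
\log\gamma(E_k,F_k)^{-1}\leq2\mu\Big\lceil\frac1\tau\log\frac{3\chi^3D}{1-e^{-\tau}}\Big\rceil+\frac{36d}{1-e^{-\tau}}.
\end{equation}
The invertible case is closely related to the Morse lemma in symmetric spaces \cite{KLP,BPS}, whose optimal order in Gromov hyperbolic spaces is found in \cite{GS}. Later work includes a qualitative characterization of domination for $2\times2$ matrices \cite{SZ}, a study of strong fast invertibility \cite{No}, and effective estimates under non uniform assumptions \cite{Za}. We know of no improvement of \eqref{eq:QTZ} in its own generality.

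Our estimates involve two quantities. With $t^+:=\max(t,0)$ and $L\geq0$, let
\[
R:=\min\Big\{1+\frac1\tau,\ \DF(1+\rho)\log\big(e\DS\DF(1+\rho)\big)\Big\},\qquad
S(L):=\sum_{n\geq0}\big(\mu-(n\tau-L)^+\big)^+.
\]
Comparison with an integral gives $0\leq S(L)-\rho L-\mu^2/2\tau\leq\mu$. The function $S$ is nondecreasing and $(1+\rho)$-Lipschitz, and $S(L+\tau)=S(L)+\mu$. Hence
\begin{equation}\label{eq:Sshift}
S(L+c)\leq S(L)+\rho c+\min(c,\mu),\qquad\forall c\geq0.
\end{equation}
Put $\kappa:=1$ if $X$ is a Hilbert space and $\kappa:=(d+1)^{d+1}$ otherwise, and let $K_d:=2000\,d\,\kappa^{12}$.

\begin{theorem}\label{thm:main}
Assume \SVGp{} and \FI, and let
\[
M:=2\kappa^6\DF\exp\big(2\rho+S(\Lambda)\big),\qquad\Lambda:=\log(K_d\DS\DF R).
\]
There is a splitting $X=E_k\oplus F_k$ into closed subspaces such that, for all $k\in\Z$ and $m,n\geq0$,
\begin{enumerate}
\item $\dim E_k=d$, \ $A_kE_k=E_{k+1}$, \ $A_kF_k\subset F_{k+1}$, \ and \ $\gamma(E_k,F_k)\geq M^{-1}$,
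\item $\displaystyle\prod_{r=1}^d\frac{\sigma_r(k-m,m+n)}{\sigma_r(k-m,m)\,\sigma_r(k,n)}\geq M^{-1}$,
\item $\|(A(k,n)|E_k)^{-1}\|^{-1}\geq M^{-1}\sigma_d(k,n)$ \ and \ $\|A(k,n)|F_k\|\leq M\sigma_{d+1}(k,n)$.
\end{enumerate}
\end{theorem}

In closed form,
\begin{equation}\label{eq:closed}
M\leq2\kappa^6\DF\,\big(e^2K_d\DS\DF R\big)^{\mu/\tau}\,e^{\mu+\mu^2/2\tau}.
\end{equation}
The second theorem shows that this is the right answer, even if \SVGm{} is also assumed.

\begin{theorem}\label{thm:sharp}
There are sequences satisfying \SVGp, \SVGm{} and \FI{} with each of the following properties.
\begin{enumerate}
\item Let $d\geq1$, $\tau,\mu>0$ and $\DS,\DF\geq C$ be arbitrary, where $C$ is a universal constant. In a suitable finite-dimensional normed space,
\[
\gamma(E_0,F_0)^{-1}\geq C^{-1-\rho}\,\DF\exp S\big(\log(\DS\DF R)\big).
\]
With $R$ replaced by $1$, the same holds in the Euclidean space $\R^{d+2}$.
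\item Let $d\geq1$ and $\rho>0$ be fixed, and let $\tau=1/Q$ for an integer $Q\geq3$. In a Hilbert space, with $\DS=C_\rho(\log Q)^C$ and $\DF=Q\DS$, one has $\gamma(E_0,F_0)\leq C_\rho Q^{-1-2\rho}$. Here $C_\rho$ depends only on $\rho$.
\item Let $d\geq2$, $\DS=\sqrt d$, $\DF=1$, and let $\tau,\mu>0$ be arbitrary. In a suitable finite-dimensional normed space, $\gamma(E_0,F_0)\leq(e/\sqrt{d-1})^{d-1}$.
\end{enumerate}
\end{theorem}

Let $\gamma_{\min}$ be the infimum of $\gamma(E_0,F_0)$ over all Banach spaces and all sequences with given constants. Theorem \ref{thm:main}, item 1 of theorem \ref{thm:sharp} and \eqref{eq:Sshift} give
\[
\log\gamma_{\min}^{-1}=\log\DF+S\big(\log(\DS\DF R)\big)+O_d(1+\mu/\tau),
\]
uniformly in $\tau,\mu>0$ and $\DS,\DF\geq C$. In particular the optimal exponent of $\DS$ is $\rho$, against $\rho(\rho+4)/2$ in \eqref{eq:QTZ} and $2\rho$ in \eqref{eq:BM}. In Hilbert spaces \eqref{eq:closed} is smaller than \eqref{eq:QTZ} for all values of the parameters. Remark \ref{rem:UI} improves \eqref{eq:BM} for all values of its parameters as well.

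Sampling a continuous time system with a small step leads to $\tau,\mu\to0$ with $\rho$ fixed. Both \eqref{eq:QTZ} and \eqref{eq:BM} then blow up. The constant $M$ stays bounded, thanks to the second term in the definition of $R$.

In the class of Hilbert spaces, item 1 of theorem \ref{thm:sharp} shows that the bound is optimal for $\tau\geq1$, since then $R\leq2$. For small $\tau$ we prove less. In item 2, $M$ equals $Q^{1+2\rho}$ up to powers of $\log Q$, so the exponent of $R$ cannot be lowered in Hilbert spaces either. Letting $\mu\to0$ in item 3 shows that $\kappa^6$ cannot be replaced by $e^{o(d\log d)}$.

As in \cite{QTZ}, we use Raghunathan's method \cite{Ra}, exterior products, and a recursion towards the past. The order of the argument is reversed: item 2 is proved first, by scalar inequalities on finite products, and the splitting is deduced from it. This is what makes \SVGm{} unnecessary. Section \ref{sec:conv} contains the convergence estimates, including the stopping time argument that produces $R$. Section \ref{sec:FI} proves item 2, and section \ref{sec:split} proves items 1 and 3. The examples occupy sections \ref{sec:ex} and \ref{sec:ex2}. The facts we need on exterior products are proved in appendix \ref{app}.

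\section{Convergence of the normalized volumes}\label{sec:conv}

\begin{notations}
The algebraic exterior product $\bigwedge^rX$ carries its Euclidean norm if $X$ is a Hilbert space. Otherwise it carries the projective norm
\[
\|w\|:=\inf\Big\{\sum_\alpha\prod_i\|x_i^\alpha\|:w=\sum_\alpha x_1^\alpha\wedge\dots\wedge x_r^\alpha\Big\}.
\]
In both cases the norm of $\bigwedge^rT$ is $\Sigma_r(T):=\sup\{\|Tx_1\wedge\dots\wedge Tx_r\|:\|x_i\|\leq1\}$, with $\Sigma_0:=1$. We write $\widehat T:=\bigwedge^dT$.

A vector $x_1\wedge\dots\wedge x_d$ is called \emph{simple}. A linear form on $\bigwedge^dX$ is called \emph{simple} if it is the exterior product of $d$ elements of $X^*$. For a function $p$ on simple vectors, $\|p\|$ is the supremum of $|p|$ on those of norm one. The \emph{normalized volume} of an operator $T$ with $\sigma_d(T)>0$ is
\[
p_T(w):=\|\widehat Tw\|/\Sigma_d(T),\qquad\text{so that }\|p_T\|=1.
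\]
For $i\leq j\leq k$ we put
\[
A_{i,j}:=A(i,j-i),\quad p_{i,j}:=p_{A_{i,j}},\quad a(i,j):=\Sigma_d(A_{i,j}),\quad\Gamma(i,j,k):=\frac{a(i,j)\,a(j,k)}{a(i,k)}.
\]
Finally $D_*:=4\sqrt d\,\kappa^5\DS$ and $G_*:=\kappa^3\DF$.
\end{notations}

Submultiplicativity, \FI{} and lemma \ref{lem:vol} give
\begin{equation}\label{eq:FI}
1\leq\Gamma(i,j,k)\leq G_*e^{(j-i)\mu}.
\end{equation}
Since $\sigma_d(BT)\leq\|B\|\sigma_d(T)$, property \SVGp{} implies
\begin{equation}\label{eq:weak}
\sigma_{d+1}(k,n)\leq\DS e^{-n\tau}\sigma_d(k,n).
\end{equation}

\begin{lemma}[\bf Raghunathan estimate]\label{lem:rag}
For $i\leq j\leq k$,
\begin{align}
\|p_{i,j}-p_{i,j+1}\|&\leq D_*e^{-(j-i)\tau},\label{eq:step}\\
\|p_{i,j}-p_{i,k}\|&\leq D_*e^{-(j-i)\tau}\,\Gamma(i,j,k).\label{eq:block}
\end{align}
Moreover the infimum of $\|p_{i,j}-|\phi|\|$ over simple forms $\phi$ of norm one is at most $D_*e^{-(j-i)\tau}$.
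\end{lemma}

\begin{proof}
Let $V$ be closed of codimension $d$, and let $\Pi$ be the projection with kernel $V$ given by lemma \ref{lem:proj}. Then $\widehat\Pi w=\phi(w)w_0$ for some vector $w_0$ and some simple form $\phi$ of norm one. For an operator $T$, let $\eta(T)$ be the supremum of $\|\widehat Tw-\widehat T\widehat\Pi w\|/\Sigma_d(T)$ over unit simple vectors. With $c:=\|\widehat Tw_0\|/\Sigma_d(T)$ we have $\|p_T-c|\phi|\|\leq\eta(T)$, hence $|c-1|\leq\eta(T)$. Together with lemmas \ref{lem:vol} and \ref{lem:proj}, this gives
\[
\|p_T-|\phi|\|\leq2\eta(T),\qquad\eta(T)\leq\sqrt d\,\kappa^3\,\|T|V\|/\sigma_d(T).
\]
Put $\eta_0:=\sqrt d\,\kappa^3\|A_j\|\,\|A_{i,j}|V\|/\sigma_d(A_{i,j+1})$. Both $\eta(A_{i,j})$ and $\eta(A_{i,j+1})$ are at most $\eta_0$. By the definition of $\eta$, we also have $\eta(A_{i,k})\leq\Gamma(i,j,k)\,\eta(A_{i,j})$. By lemma \ref{lem:vol} and \SVGp, the infimum of $4\eta_0$ over $V$ is at most $D_*e^{-(j-i)\tau}$. The three claims follow.
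\end{proof}

Summing \eqref{eq:step} costs a factor $1+1/\tau$. When $\tau$ is small it is better to cross long intervals with \eqref{eq:block}, and to use \eqref{eq:step} only at a few stopping times.

\begin{lemma}[\bf Speed of convergence]\label{lem:speed}
Let $\varepsilon_n:=\sup\{\|p_{i,j}-p_{i,k}\|:j-i=n,\ k\geq j\}$. Then
\[
\varepsilon_n\leq D_*e^{-n\tau}\min\big\{1+1/\tau,\ 4G_*(1+\rho)(1+\log G_*+n\tau)\big\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:step} and $(1-e^{-\tau})^{-1}\leq1+1/\tau$. For the second, fix $i$, $j=i+n$ and $k>j$, and put $\psi(l):=e^{-(l-j)\mu}\Gamma(i,l,k)$. For $j\leq l\leq l'\leq k$, the definition of $\Gamma$ and \eqref{eq:FI} give
\[
\Gamma(i,l,l')=\Gamma(l,l',k)\,\frac{\Gamma(i,l,k)}{\Gamma(i,l',k)}\leq G_*\frac{\psi(l)}{\psi(l')}.
\]
Let $j_0:=j$. While $j_r<k$, let $j_{r+1}$ be the first $l\in(j_r,k]$ with $\psi(l)<\psi(j_r)/e$, or $k$ if there is none. Then $\Gamma(i,j_r,j_{r+1}-1)\leq eG_*$. We use \eqref{eq:block} from $j_r$ to $j_{r+1}-1$ and \eqref{eq:step} for the last step:
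\[
\|p_{i,j_r}-p_{i,j_{r+1}}\|\leq(eG_*+1)D_*e^{-n\tau}e^{-(j_r-j)\tau}.
\]
If $j_r<k$, then $e^{-(j_r-j)\mu}\leq\psi(j_r)\leq e^{-r}\psi(j)$. Therefore
\[
\sum_{r:\,j_r<k}e^{-(j_r-j)\tau}\leq\sum_{r\geq0}\min\big\{1,e^{-(r-\log\psi(j))/\rho}\big\}\leq1+\log\psi(j)+\rho.
\]
We conclude with $0\leq\log\psi(j)\leq\log G_*+\rho n\tau$.
\end{proof}

\section{Proof of item 2 of theorem \ref{thm:main}}\label{sec:FI}

We bound $\Gamma(j-n,j,k)$ by \FI{} as long as $n\tau\leq\Lambda$. Beyond this threshold we use the following recursion, with short steps $m$. The recursion of \cite{QTZ} advances by steps as long as the threshold itself, which is the origin of the quadratic exponent in \eqref{eq:QTZ}.

\begin{lemma}[\bf Recursion]\label{lem:rec}
For $j\leq k$ and $m,n\geq0$,
\[
\Gamma(j-n-m,j,k)\leq\big(1+G_*\varepsilon_ne^{m\mu}\big)\,\Gamma(j-n,j,k).
\]
\end{lemma}

\begin{proof}
Let $i:=j-n$ and $i':=i-m$. Evaluate $p_{i,j}$ and $p_{i,k}$ at $\widehat A_{i',i}w$, and take the supremum over unit simple $w$. This gives
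\[
\frac{a(i',j)}{a(i,j)}\leq\frac{a(i',k)}{a(i,k)}+\varepsilon_n\,a(i',i).
\]
After multiplication by $a(i,k)/a(i',k)$, it reads $\Gamma(i',j,k)/\Gamma(i,j,k)\leq1+\varepsilon_n\Gamma(i',i,k)$. Now apply \eqref{eq:FI}.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose $s:=n\tau-\Lambda\geq0$. Then $G_*\varepsilon_n\leq\frac1{10}e^{-s/2}$. If $\mu\geq1$, then $G_*\varepsilon_n\leq e^{-s}$.
\end{lemma}

\begin{proof}
If $R=1+1/\tau$, which is the case when $\mu\geq1$, lemma \ref{lem:speed} gives $G_*\varepsilon_n\leq4\sqrt d\,\kappa^8K_d^{-1}e^{-s}\leq\frac1{10}e^{-s}$. Otherwise $R=\DF(1+\rho)\ell$ with $\ell:=\log(e\DS\DF(1+\rho))\geq1$, and
\[
G_*\varepsilon_n\leq\frac{16\sqrt d\,\kappa^{11}}{K_d\,\ell}\,(1+\log G_*+\Lambda+s)\,e^{-s}.
\]
We have $2\leq1+\log G_*+\Lambda\leq4\ell+\log(\kappa^3K_d)$ and $1+s/2\leq e^{s/2}$. Hence
\[
G_*\varepsilon_n\leq\frac{4+\log(2000\,d\,\kappa^{15})}{125\sqrt d\,\kappa}\,e^{-s/2}.
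\]
The numerator is at most $12+2(\sqrt d-1)+12(\kappa-1)\leq12\sqrt d\,\kappa$, because $\kappa=1$ or $\kappa\geq4$.
\end{proof}

\begin{proposition}\label{prop:Gamma}
The number $\Gamma_*:=\sup_{i\leq j\leq k}\Gamma(i,j,k)$ satisfies $\Gamma_*\leq2G_*e^{2\rho+S(\Lambda)}=\kappa^{-3}M$.
\end{proposition}

\begin{proof}
Fix $j\leq k$. Put $g_n:=\log\Gamma(j-n,j,k)$, $n_0:=\lfloor\Lambda/\tau\rfloor+1$ and $t_n:=\Lambda+\mu-n\tau$. Then
\[
S(\Lambda)=n_0\mu+\sum_{n\geq n_0}t_n^+,\qquad\text{and}\qquad g_n\leq\log G_*+n_0\mu\quad\text{for }n\leq n_0.
\]

{\it Case $\mu\geq1$.} For $n\geq n_0$, the two lemmas with $m=1$ give
\[
g_{n+1}-g_n\leq\log(1+e^{t_n})=t_n^++\log(1+e^{-|t_n|}).
\]
The function $\log(1+e^{-|t|})$ is unimodal, with maximum $\log2$ and integral $\pi^2/6$. Its sum over the $t_n$ is thus at most $\log2+\pi^2/6\tau\leq\log2+2\rho$.

{\it Case $\mu<1$.} Let $m:=\lfloor1/\mu\rfloor$, so that $m\mu\leq1$ and $m\tau\geq1/2\rho$. Any $n\geq n_0$ is reached from $n_0$ by steps of length $m$ followed by one shorter step. Hence
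\[
g_n-g_{n_0}\leq\frac e{10}\sum_{r\geq0}e^{-r/4\rho}\leq\frac e{10}(1+4\rho)\leq\log2+2\rho.\qedhere
\]
\end{proof}

By lemma \ref{lem:vol}, the product in item 2 is at least $\kappa^{-3}\Gamma_*^{-1}\geq M^{-1}$. This proves item 2.

\section{Construction of the fast and slow spaces}\label{sec:split}

We prove items 1 and 3 of theorem \ref{thm:main} with $\kappa^3\Gamma_*$ in place of $M$. By lemma \ref{lem:speed}, $p_{i,k}$ converges as $k\to+\infty$ to a function $p_i$, with $\|p_i\|=1$ and $\|p_{i,k}-p_i\|\leq\varepsilon_{k-i}$.

\begin{lemma}[\bf Existence of the slow space]\label{lem:slow}
We have $p_i=|\phi_i|$ for a simple form $\phi_i$. Let $F_i$ be the common kernel of its $d$ factors. For $i\leq j$,
\begin{enumerate}
\item $p_j\circ\widehat A_{i,j}=\lambda_{i,j}\,p_i$ for some $\lambda_{i,j}\geq a(i,j)/\Gamma_*$,
\item $F_i$ is the preimage of $F_j$ under $A_{i,j}$,
\item $\|A_{i,j}|F_i\|\leq\kappa^3\Gamma_*\,\sigma_{d+1}(A_{i,j})$.
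\end{enumerate}
\end{lemma}

\begin{proof}
By lemma \ref{lem:rag}, $p_i=\lim|\phi^{(k)}|$ for simple forms $\phi^{(k)}$ of norm one. Let $\phi_i$ be their pointwise limit along a free ultrafilter, so that $p_i=|\phi_i|$. Choose $u=u_1\wedge\dots\wedge u_d$ with $\phi_i(u)=1$, and denote by $u[r,x]$ the result of replacing $u_r$ by $x$. By Cramer's rule, every simple form satisfies
\[
\phi(u)^{d-1}\phi(x_1\wedge\dots\wedge x_d)=\det\big[\phi(u[r,x_s])\big]_{r,s}.
\]
This identity passes to the limit. So $\phi_i$ is the exterior product of the bounded forms $x\mapsto\phi_i(u[r,x])$. In particular $F_i=\{x:p_i(x\wedge\cdot)=0\}$ is closed of codimension $d$.

Item 1 follows by letting $k\to+\infty$ in $p_{j,k}\circ\widehat A_{i,j}=a(i,j)\,\Gamma(i,j,k)^{-1}p_{i,k}$. It shows that the simple form $\phi_j\circ\widehat A_{i,j}$ is non zero and that its factors have common kernel $F_i$. This is item 2.

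For item 3, let $T:=A_{i,j}$, and let $f\in F_i$ and $x_1,\dots,x_d$ be unit vectors. Choose a unit $\zeta\in X^*$ with $\zeta(Tf)=\|Tf\|$. The form $\zeta\wedge\phi_j$ on $\bigwedge^{d+1}X$ has norm at most $d+1$, and at most $1$ in the Hilbert case. As $Tf\in F_j$,
\[
\|Tf\|\,\lambda_{i,j}\,p_i(x_1\wedge\dots\wedge x_d)=|(\zeta\wedge\phi_j)(Tf\wedge Tx_1\wedge\dots\wedge Tx_d)|\leq\kappa\,\Sigma_{d+1}(T).
\]
Take the supremum over the $x_r$, and use $\Sigma_{d+1}(T)\leq\kappa^2\sigma_{d+1}(T)\,a(i,j)$.
\end{proof}

Let $W$ be a subspace of dimension $d$, represented by a unit simple vector $w$, and let $u\in W$ be a unit vector. By lemma \ref{lem:vol}, $w=c\,u\wedge x_2\wedge\dots\wedge x_d$ with $\|x_r\|=1$ and $|c|\leq\kappa$. The value of $p_j$ does not change when an element of $F_j$ is added to a factor. So for every operator $T$,
\begin{equation}\label{eq:onevector}
\|\widehat Tw\|\leq\kappa\,\|Tu\|\,\Sigma_{d-1}(T),\qquad p_j(\widehat Tw)\leq\kappa\dist(Tu,F_j)\,\Sigma_{d-1}(T).
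\end{equation}
Taking $T=\Id$ gives $\gamma(W,F_j)\geq p_j(w)/\kappa$.

\begin{lemma}[\bf Existence of the fast space]\label{lem:fast}
There are complements $E_j$ of $F_j$ such that $A_jE_j=E_{j+1}$, $\gamma(E_j,F_j)\geq(\kappa\Gamma_*)^{-1}$, and
\[
\|A_{j,k}u\|\geq(\kappa^3\Gamma_*)^{-1}\sigma_d(A_{j,k})\,\|u\|,\qquad\forall u\in E_j,\ \forall k\geq j.
\]
\end{lemma}

\begin{proof}
{\it Part 1.} Choose unit simple vectors $w_i$, representing subspaces $W_i$, such that $p_i(w_i)\geq\frac12$ and $p_i(w_i)\to1$ as $i\to-\infty$. For $i\leq j$, the vector $w_{i,j}:=\widehat A_{i,j}w_i/\|\widehat A_{i,j}w_i\|$ satisfies $p_j(w_{i,j})\geq p_i(w_i)/\Gamma_*$ by lemma \ref{lem:slow}. So $A_{i,j}W_i$ is a complement of $F_j$. The right inverse $s_{i,j}:X/F_j\to A_{i,j}W_i$ of the quotient map has norm at most $\kappa\Gamma_*/p_i(w_i)$.

Let $\bar A_{i,j}:X/F_i\to X/F_j$ be the induced isomorphism. The second inequality in \eqref{eq:onevector} for $W_i$, together with lemma \ref{lem:vol}, gives $\|\bar A_{i,j}^{-1}\|\leq2\kappa^3\Gamma_*/\sigma_d(A_{i,j})$. Now
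\[
s_{i-1,j}-s_{i,j}=A_{i,j}\,(s_{i-1,i}-s_{i,i})\,\bar A_{i,j}^{-1},
\]
and the middle factor takes values in $F_i$ and has norm at most $4\kappa\Gamma_*$. By item 3 of lemma \ref{lem:slow} and \eqref{eq:weak}, this difference is $O(e^{-(j-i)\tau})$. Hence $s_{i,j}$ converges as $i\to-\infty$ to a right inverse $s_j$ of the quotient map, with $\|s_j\|\leq\kappa\Gamma_*$ and $A_js_j=s_{j+1}\bar A_{j,j+1}$. Its range $E_j$ has the first two properties.

{\it Part 2.} Let $w$ be a unit simple vector representing $E_j$. Up to signs, $w_{i,j}\to w$ as $i\to-\infty$, and
\[
\|\widehat A_{j,k}w_{i,j}\|\geq p_{i,k}(w_i)\,\frac{a(i,k)}{a(i,j)}\geq\big(p_i(w_i)-\varepsilon_{k-i}\big)\frac{a(j,k)}{\Gamma_*}.
\]
Thus $\|\widehat A_{j,k}w\|\geq a(j,k)/\Gamma_*$. The first inequality in \eqref{eq:onevector} and lemma \ref{lem:vol} give the last property.
\end{proof}

Lemmas \ref{lem:slow} and \ref{lem:fast}, with proposition \ref{prop:Gamma}, complete the proof of theorem \ref{thm:main}.

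\begin{remark}\label{rem:UI}
In the invertible Euclidean setting of \eqref{eq:BM}, theorem \ref{thm:main} also holds with
\[
\log M=\mu n_1+\frac{2d}{1-e^{-\tau}},\qquad n_1:=\Big\lceil\frac1\tau\log\frac{3\chi^2D}{1-e^{-\tau}}\Big\rceil.
\]
Indeed \SVGp{} holds with $\DS=\chi D$, so it suffices to bound $\Gamma_*$. Let $l-i\geq n_1$ and $\epsilon:=\chi^2De^{-(l-i)\tau}\leq\frac13$. Let $\Pi$ be the orthogonal projection onto the first $d$ right singular vectors of $A_{i,l}$. For $T\in\{A_{i,l},A_{i,l+1}\}$ and $B\in\{\Id,A_{i-1}\}$ we have $\|TB-T\Pi B\|\leq\epsilon\,\sigma_d(TB)$ and $\Sigma_d(T\Pi B)=\Sigma_d(T\Pi)\Sigma_d(\Pi B)$. Singular values are $1$-Lipschitz, so
\[
\frac{a(i-1,l)\,a(i,l+1)}{a(i,l)\,a(i-1,l+1)}\leq\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^{2d}\leq e^{5d\epsilon}.
\]
The product over $j\leq l<k$ of the left sides is $\Gamma(i-1,j,k)/\Gamma(i,j,k)$. Multiply over $i\leq j-n_1$, and use $\Gamma(j-n,j,k)\leq e^{n\mu}$ for $n\leq n_1$.
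\end{remark}

\section{Proof of item 1 of theorem \ref{thm:sharp}}\label{sec:ex}

\subsection{Two reductions}\label{sec:red}

Our examples are sequences $A_k:X_k\to X_{k+1}$ between finitely many different spaces. To obtain a single space, let $X$ be the $\ell^2$-sum of these spaces and extend each $A_k$ by zero. This changes neither the singular values for $n\geq1$ nor the minimal gap. For $n=0$, both gap inequalities reduce to $\|A_k\|\leq\DS\,\sigma_d(A_k)$, which is automatic if $d=1$. The operator $A_k$ will have rank $d$ for large $|k|$. Equivariance then forces $E_0$ to be the range of $A_{-k,0}$ and $F_0$ to be the kernel of $A_{0,k}$, for large $k$.

In items 1 and 2 it is enough to treat $d=1$. Indeed, let $A_k':=\|A_k\|\Id\oplus A_k$ on the $\ell^2$-sum $\R^{d-1}\oplus X$. Then
\[
\sigma_r(A'_{i,j})=\prod_{i\leq k<j}\|A_k\|\ \ (r<d),\qquad\sigma_d(A'_{i,j})=\sigma_1(A_{i,j}),\qquad\sigma_{d+1}(A'_{i,j})\leq\sigma_2(A_{i,j}).
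\]
The upper bounds come from intersecting a subspace with $X$, and the lower bound for $\sigma_d$ from the subspaces $\R^{d-1}\oplus\R x$. So the three hypotheses hold at index $d$ with the same constants, and the minimal gap does not increase.

We therefore take $d=1$, so that $a(i,j)=\|A_{i,j}\|$, and we put $a_2(i,j):=\sigma_2(A_{i,j})$. Note that $a_2(i,j)$ is at most the norm of $A_{i,j}$ on any hyperplane. In this section $\lesssim$ and $\asymp$ hide universal constants only.

\subsection{The sequence}

The spaces consist of functions on $\{0,\dots,Q\}$. At negative times we multiply by decreasing functions, which makes the value at $Q$ very small. At positive times we delete the points one by one, until only that value is left.

Fix $D,G\geq1$ and an integer $Q$ with $1\leq Q\leq\max(1,1/5\tau)$. Put
\begin{gather*}
\theta:=\min(1,\mu),\qquad J:=\min(Q,G,1/\theta),\qquad H:=G/J,\\
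R':=\min\big\{Q,\ G\big(1+\rho\log(eDG(1+\rho))\big)\big\},\qquad L:=\log(DGR').
\end{gather*}
Distinguishing the cases $R'\leq1+\rho$ and $R'>1+\rho$, we see that
\begin{equation}\label{eq:Rprime}
R'\leq G\big(1+\rho(1+L)\big).
\end{equation}
Define three nondecreasing sequences, for $l\geq0$,
\[
\xi_l:=(l\tau-L)^+,\qquad\eta_l:=\min\big(1,e^{(l\tau-L)/4}\big),\qquad\alpha_l:=\max(1,e^{l\tau}/D).
\]
Let $N\geq1$ be the first index with $\xi_N>\mu-\theta/2$. For $0\leq l<N$ put
\[
\Delta_l:=\mu-\xi_l-\theta\eta_l/4\in[\theta/4,\mu].
\]
Then
\begin{equation}\label{eq:sumDelta}
\sum_{l<N}\Delta_l\geq S(L)-2(1+\rho).
\end{equation}
To see this, compare with $S(L)=\sum_l(\mu-\xi_l)^+$. The indices with $\xi_l=0$ lose at most $\frac\theta4(1+4/\tau)\leq\frac14+\rho$ in total. At most $1+\rho$ indices have $0<\xi_l\leq\mu$, and each of them loses at most $\frac12$.

For $t\in[0,Q]$ and $0\leq m\leq n\leq N$, let
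\[
b_l(t):=1-(1-e^{-\Delta_l})\frac tQ,\qquad b_{m,n}:=\prod_{m\leq l<n}b_l,\qquad\delta_m(t):=\min\Big\{t,\ J\Big(1+\frac{\theta mt}Q\Big)\Big\}.
\]
The function $b_{m,n}$ is positive, nonincreasing, convex and log-concave. Since $\theta/5\leq1-e^{-\Delta_l}\leq\theta$, we have, with $s:=\theta(n-m)/Q$,
\begin{equation}\label{eq:b}
1-b_{m,n}(t)\leq st,\qquad b_{m,n}(q+t)\leq e^{-st/5}\,b_{m,n}(q),\qquad\delta_n(t)\leq(1+st)\,\delta_m(t).
\end{equation}
We shall also need
\begin{equation}\label{eq:b1}
b_{m,n}(1)\lesssim e^{\xi_m-\xi_n},\qquad0\leq m<n<N.
\end{equation}
If $\mu\leq1$, this holds because $\xi_n\leq1$. If $Q=1$, it holds because $b_m(1)=e^{-\Delta_m}$ and $\xi_n\leq\mu$. In the remaining case $\theta=1$ and $5Q\tau\leq1$, so \eqref{eq:b} gives $b_{m,n}(1)\leq e^{-(n-m)\tau}\leq e^{\xi_m-\xi_n}$.

The function $\delta_m$ is concave and nondecreasing, with $\delta_m(0)=0$ and $\delta_m(1)=1$. Hence $\delta_m(|r-r'|)$ is a metric on the integers. We denote by $[h]_m$ the Lipschitz constant, for this metric, of a function $h$ on its domain. Put $H_0:=H$, and $H_q:=He^\mu$ for $q\geq1$. The spaces are
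\begin{itemize}
\item $X_{-m}:=\R^{\{0,\dots,Q\}}\times\R$ for $1\leq m\leq N$, with the norm
\[
\|(h,y)\|:=\max\big\{|h(0)|,\ \|h\|_\infty/J,\ \alpha_m[h]_m,\ He^{\xi_m}|y|\big\},
\]
\item $X_q:=\R^{\{q,\dots,Q\}}$ for $0\leq q\leq Q$, with the norm $\|h\|:=\max\{|h(q)|,\ [h]_0/H_q\}$,
\item $X_k:=\R$ for $k<-N$ and for $k\geq Q$.
\end{itemize}
The operators are
\[
A_{-N-1}t:=(t\mathbf 1,0),\qquad A_{-m-1}(h,y):=(b_mh,h(0))\ \ (1\leq m<N),\qquad A_{-1}(h,y):=b_0h.
\]
For $0\leq q<Q$, $A_q$ is the restriction to $\{q+1,\dots,Q\}$. All other $A_k$ are the identity of $\R$.

\subsection{The singular values}

\begin{lemma}[\bf Multiplier estimate]\label{lem:mult}
Let $0\leq m<n\leq N$, $b:=b_{m,n}$ and $0\leq q<Q$. If $h$ is defined on $\{q,\dots,Q\}$ and $h(q)=0$, then
\[
[bh]_m\lesssim b(q+1)\,[h]_n,\qquad\|bh\|_\infty\lesssim b(q+1)\,\frac{Jn}{n-m}\,[h]_n.
\]
\end{lemma}

\begin{proof}
Assume $[h]_n=1$, so that $|h(q+t)|\leq\delta_n(t)\leq t$. If $b(q+1)<b(q)/2$, log-concavity gives $b(q+t)\leq2^{1-t}b(q+1)$ for integers $t\geq1$. Then $\|bh\|_\infty\leq b(q+1)$, and both claims follow.

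Otherwise it suffices to prove the claims with $b(q)$ in place of $b(q+1)$. Let $f(t):=b(q+t)/b(q)\leq e^{-st/5}$, with $s$ as in \eqref{eq:b}. The second claim follows from $\delta_n(t)\leq J(1+\frac n{n-m}st)$. For the first, the increment of $bh/b(q)$ between $q+t$ and $q+t+j$ is at most
\[
f(t+j)\,\delta_n(j)+\delta_n(t)\big(f(t)-f(t+j)\big).
\]
The first term is at most $e^{-sj/5}(1+sj)\delta_m(j)\lesssim\delta_m(j)$. The second vanishes for $t=0$. For $t\geq1$, convexity gives $f(t)-f(t+j)\leq2\min(1,j/t)f(t/2)$, and concavity gives $\min(1,j/t)\delta_m(t)\leq\delta_m(j)$. So the second term is at most $2(1+st)e^{-st/10}\delta_m(j)\lesssim\delta_m(j)$.
\end{proof}

For $1\leq m\leq n\leq N$, put
\[
\beta_{m,n}:=\alpha_m[b_{m,n}]_m=\alpha_m\max_{1\leq j\leq Q}\frac{1-b_{m,n}(j)}{\delta_m(j)},\qquad\nu_m(q):=\min\Big\{J,\ 1+\frac{\delta_m(q)}{\alpha_m}\Big\}.
\]
The formula for $\beta_{m,n}$ comes from convexity. It shows that $\beta_{m,n}$ is nondecreasing in $n$ and at most $\alpha_m$. The number $\nu_m(q)$ is the norm of the form $(h,y)\mapsto h(q)$ on $X_{-m}$, and this norm is attained at $(\nu_m,0)$.

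\begin{lemma}\label{lem:beta}
For $1\leq m<n\leq N$,
\[
\beta_{m,m+1}\lesssim He^{\xi_m},\qquad\beta_{m,n}\,\nu_m(Q)\lesssim Ge^{\xi_m}\big(1+\theta\eta_m(n-m)\big).
\]
\end{lemma}

\begin{proof}
If $\alpha_m\leq e$, both claims follow from $\beta_{m,n}\leq e$ and $\nu_m\leq G$. Otherwise $\alpha_m=e^{m\tau}/D$ and $m\tau\geq1$, so $m\geq Q$. Then either $\delta_m(Q)=Q$, or else $J=G$, $\theta=\mu$ and $\delta_m(Q)=G(1+\rho m\tau)$. In both cases $R'/\delta_m(Q)\leq2+(L-m\tau)^+$, by \eqref{eq:Rprime}. Therefore
\[
u:=\frac{\alpha_m}{G\,\delta_m(Q)}=e^{m\tau-L}\frac{R'}{\delta_m(Q)}\qquad\text{satisfies}\qquad u+\sqrt u\lesssim\eta_me^{\xi_m}.
\]
As $j/\delta_m(j)\leq Q/\delta_m(Q)$, \eqref{eq:b} gives $\beta_{m,n}\leq G\theta(n-m)u$. The first claim follows since $G\theta\leq H$. The second follows since $\nu_m(Q)\leq\min\{G,1+1/(Gu)\}\leq1+u^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:table}
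The following estimates hold.
\begin{enumerate}
\item For $1\leq m<n\leq N$: \ $a(-n,-m)\asymp He^{\xi_m}+\beta_{m,n}$ \ and \ $a_2(-n,-m)\lesssim b_{m,n}(1)\,De^{-(n-m)\tau}$.
\item For $1\leq n\leq N$ and $0\leq q\leq Q$: \ $a(-n,q)\asymp b_{0,n}(q)\,\nu_n(q)$. If $q<Q$, then $a_2(-n,q)\lesssim b_{0,n}(q+1)/(H_q\alpha_n)$.
\item For $0\leq q<r\leq Q$: \ $a(q,r)=1+H_q\delta_0(r-q)$ \ and \ $a_2(q,r)\leq H_q/H_r$.
\end{enumerate}
For $i<-N$ we have $a(i,-N)=1$, and for $j>-N$ the norm $a(i,j)$ is given by items 1 and 2 with $n=N$ and with $\nu_N$ replaced by $1$.
\end{lemma}

\begin{proof}
{\it Item 1.} We have $A_{-n,-m}(h,y)=(b_{m,n}h,h(0))$. The image of the unit vector $(\mathbf 1,0)$ has norm $\max(He^{\xi_m},\beta_{m,n})$. By lemma \ref{lem:mult}, the norm on the hyperplane $h(0)=0$ is
\[
\lesssim b_{m,n}(1)\max\Big\{\frac{\alpha_m}{\alpha_n},\ \min\Big(1,\frac n{(n-m)\alpha_n}\Big)\Big\}.
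\]
This maximum is at most $1$. If $(n-m)\tau\geq1$, then $n/(n-m)\leq1+m\tau\leq e^{m\tau}$ and $\alpha_m\leq e^{m\tau}$, so it is also at most $De^{-(n-m)\tau}$. Both estimates follow.

{\it Item 2.} Evaluation at $q$ gives the lower bound for $a(-n,q)$, with equality if $q=Q$. The image of $(\mathbf 1,0)$ has norm $b_{0,n}(q)$. If $q<Q$, lemma \ref{lem:mult} shows that the norm on the hyperplane $h(q)=0$ is $\lesssim b_{0,n}(q+1)/(H_q\alpha_n)\leq b_{0,n}(q)$. Writing $h=h(q)\mathbf 1+(h-h(q)\mathbf 1)$ gives the upper bound.

{\it Item 3.} Evaluation at $r$ has norm $1+H_q\delta_0(r-q)$ on $X_q$, and restriction does not increase $[h]_0$.

The last statement concerns the images of $(\mathbf 1,0)$, whose norms were computed above.
\end{proof}

\subsection{Verification of the hypotheses}

\begin{proposition}\label{prop:ex}
For a universal constant $C_0$, the sequence satisfies \SVGp, \SVGm{} and \FI{} with $\DS=C_0D$ and $\DF=C_0G$. Moreover $\gamma(E_0,F_0)^{-1}\geq Ge^{S(L)-2(1+\rho)}$.
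\end{proposition}

\begin{proof}
For the gap inequalities we must show, for $i<j$, that
\[
U_+:=\frac{a_2(i,j)\,a(j,j+1)}{a(i,j+1)}\qquad\text{and}\qquad U_-:=\frac{a(i-1,i)\,a_2(i,j)}{a(i-1,j)}
\]
are $\lesssim De^{-(j-i)\tau}$. We may assume $-N\leq i<j<Q$, since otherwise $a_2(i,j)=0$. Then $j\tau\leq1$. So the bound $U_\pm\lesssim1$ is enough when $i\geq0$, and the bound $U_\pm\lesssim1/\alpha_n$ is enough when $i=-n<0\leq j$. We use lemma \ref{lem:table} throughout.

{\it Part 1: \SVGp.} If $i\geq0$, then $U_+\leq(H_i/H_j)(1+H_j)/H_i\leq2$. If $i=-n$ and $j=q\geq0$, then $a(q,q+1)\leq2H_q$ and $a(-n,q+1)\geq b_{0,n}(q+1)$, so $U_+\lesssim1/\alpha_n$. If $j<0$, then $a(j,j+1)\lesssim a(i,j+1)$, so $U_+\lesssim a_2(i,j)\lesssim De^{-(j-i)\tau}$.

{\it Part 2: \SVGm.} If $i\geq1$, then $U_-\leq a_2(i,j)\leq1$. If $i=0$, then $U_-\lesssim e^{-\mu}/b_0(j)\leq1$. If $i=-N$, then $a(i-1,i)=1$. In that case $U_-\leq a_2(i,j)$ for $j<0$, and $U_-\lesssim1/\alpha_N$ for $j\geq0$.

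Now let $i=-n$ with $1\leq n<N$. By lemma \ref{lem:beta}, $a(i-1,i)\lesssim He^{\xi_n}$. For $j=-m<0$ we get
\[
U_-\lesssim e^{\xi_n-\xi_m}\,b_{m,n}(1)\,De^{-(n-m)\tau},
\]
and \eqref{eq:b1} concludes. For $j=q\geq0$ we get
\[
\alpha_nU_-\lesssim\frac{He^{\xi_n}}{H_q\,b_n(q)}\cdot\frac{b_{0,n}(q+1)}{b_{0,n}(q)}.
\]
For $q=0$ this is bounded, by \eqref{eq:b1}. For $q\geq1$ it is at most $1$, because $b_n(q)\geq e^{-\Delta_n}\geq e^{\xi_n-\mu}$.

{\it Part 3: \FI.} We must show $\Gamma(i,j,k)\lesssim Ge^{(j-i)\mu}$ for $i<j<k$. We may assume $-N\leq j<k\leq Q$. If $i<0$, put $n:=\min(-i,N)$.

Suppose $j\geq0$. Then $a(j,k)\leq1+H_jJ\leq2Ge^{\mu\min(j,1)}$. If $i\geq0$, then $a(i,j)\leq a(i,k)$. If $i<0$, then $a(i,j)/a(i,k)\lesssim1/b_{0,n}(Q)\leq e^{-i\mu}$, because $\nu_n$ is nondecreasing. In both cases the claim follows.

Suppose $j=-m<0$. Whatever the sign of $k$, we have $a(j,k)/a(i,k)\lesssim\nu_m(Q)/b_{m,n}(Q)$. If $m=N$, this gives $\Gamma(i,j,k)\lesssim J\leq G$. If $m<N$, lemma \ref{lem:beta} and $H\nu_m(Q)\leq G$ give
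\[
\Gamma(i,j,k)\lesssim Ge^{\xi_m}\big(1+\theta\eta_m(n-m)\big)\exp\sum_{m\leq l<n}\Delta_l\lesssim Ge^{(n-m)\mu}.
\]
The last step uses $\sum_{m\leq l<n}(\mu-\Delta_l)\geq\xi_m+\theta\eta_m(n-m)/4$.

{\it Part 4: the minimal gap.} The space $E_0$ is spanned by the unit vector $b_{0,N}$. The space $F_0$ is the kernel of the evaluation at $Q$, which has norm $1+HJ=1+G$. Hence $\gamma(E_0,F_0)=b_{0,N}(Q)/(1+G)$, and \eqref{eq:sumDelta} concludes.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}, item 1]
Take $D:=\DS/C_0$, $G:=\DF/C_0$ and $Q:=\max(1,\lfloor1/5\tau\rfloor)\asymp1+1/\tau$. Then $R\lesssim(1+1/\rho)R'$ and $R\leq(1+1/\tau)R'$. Therefore
\[
\log(\DS\DF R)\leq L+c+O(1),\qquad c:=\min(1/\rho,1/\tau).
\]
We have $\rho c\leq1$. Also $\mu c^2\leq1$, so $\min(c,\mu)\leq1$. By \eqref{eq:Sshift}, $S(\log(\DS\DF R))\leq S(L)+O(1+\rho)$, and proposition \ref{prop:ex} gives the first claim.

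For the Euclidean claim take $Q=1$, so that $R'=1$ and $\dim X_k\leq3$. By John's theorem each norm is within a factor $\sqrt3$ of a Euclidean norm. Passing to these norms changes all singular values and minimal gaps by bounded factors. We then embed each $X_k$ isometrically in $\R^3$ and extend $A_k$ by zero on the orthogonal complement. Section \ref{sec:red} gives an example of index $d$ in $\R^{d+2}$.
\end{proof}

\section{Proof of items 2 and 3 of theorem \ref{thm:sharp}}\label{sec:ex2}

\begin{proof}[Proof of item 2]
We take $d=1$ and replace the Lipschitz norms by Sobolev norms. In this proof $\lesssim$ and $\asymp$ hide factors $C_\rho(\log Q)^C$. Let $N:=\lfloor2Q\log Q\rfloor$. For $-N\leq k\leq Q$, put $t_k:=k^+/Q$ and $\omega_k:=e^{\tau(-k)^+}/Q\in[1/Q,Q]$. Let $X_k$ be the Sobolev space $W^{2,2}(t_k,2)$ with the Hilbert norm
\[
\|h\|^2:=h(t_k)^2+\omega_k^2\int_{t_k}^2\big(h'^2+h''^2\big)\,dt.
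\]
Let $X_k:=\R$ for the other $k$. The operator $A_k$ is the multiplication by $e^{-\mu t}$ for $-N\leq k<0$, and the restriction for $0\leq k<Q$. We set $A_{-N-1}c:=c\mathbf 1$ and $A_Qh:=h(1)$. The other $A_k$ are the identity.

For $-N\leq i<j\leq Q$, the operator $A_{i,j}$ multiplies by $e^{-st}$ and restricts to $(t_j,2)$, where $s:=\mu((-i)^+-(-j)^+)\leq2\rho\log Q$. The image of $\mathbf 1$ has norm $\asymp e^{-st_j}(1+s\omega_j)$. By the Leibniz rule, the norm on the hyperplane $h(t_j)=0$ is $\lesssim e^{-st_j}\omega_j/\omega_i$. The integral controls $\|h'\|_\infty^2$, so evaluation at $t_j$ has norm $\asymp1+(t_j-t_i)/\omega_i$ on $X_i$; affine functions give the lower bound. Hence
\[
a(i,j)\asymp e^{-st_j}(1+s\omega_j)\Big(1+\frac{t_j-t_i}{\omega_i}\Big),\qquad a_2(i,j)\lesssim e^{-st_j}e^{-(j-i)\tau}.
\]
For the lower bound on $a(i,j)$, note that the first bracket is $\asymp1$ if $j>0$, and that the second equals $1$ if $j\leq0$. Moving $i$ below $-N$ or $j$ above $Q$ does not change the order of $a(i,j)$, and makes $a_2(i,j)$ vanish.

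It follows that $\|A_k\|\lesssim1$, and that $a(i-1,j)$ and $a(i,j+1)$ are $\gtrsim e^{-st_j}$. So both gap inequalities hold with $\DS\lesssim1$. If $j\leq0$, then
\[
\Gamma(i,j,k)\lesssim(1+\omega_j)(1+1/\omega_j)\,e^{(j-i)\mu}\lesssim Qe^{(j-i)\mu}.
\]
If $j>0$, then $a(j,k)\lesssim Q$ and $a(i,j)/a(i,k)\lesssim e^{(j-i)\mu}$. So \FI{} holds with $\DF\lesssim Q$.

Finally $E_0$ is spanned by $e^{-\mu Nt}$, whose norm is at least $1$. The space $F_0$ is the kernel of the evaluation at $1$, whose norm is at least $Q/\sqrt2$. Hence $\gamma(E_0,F_0)\leq\sqrt2\,e^{-\mu N}/Q\leq C_\rho Q^{-1-2\rho}$.
\end{proof}

\begin{proof}[Proof of item 3]
Let $n:=d-1$, and let $W\subset\R^n$ have dimension $r$. An extreme point $x$ of $W\cap[-1,1]^n$ has $\|x\|_2\geq\sqrt r\,\|x\|_\infty$. The longest orthogonal projection $x$ of a basis vector onto $W$ has $\|x\|_\infty\geq\sqrt{r/n}\,\|x\|_2$. Hence
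\[
\sigma_r(\Id:\ell^2_n\to\ell^\infty_n)\leq r^{-1/2},\qquad\sigma_r(\Id:\ell^\infty_n\to\ell^2_n)\leq(n/r)^{1/2}.
\]
Choose unit vectors $u,v$ in the Euclidean plane with $\langle u,v\rangle=c:=n^{n/2}/n!\leq1$. Consider the $\ell^2$-sums $X_0:=\ell^\infty_n\oplus\R^2$ and $X_k:=\ell^2_n\oplus\R$ for $k\neq0$. Put
\[
A_{-1}(x,t):=(x,tu),\qquad A_0(x,z):=(x,\sqrt n\,\langle z,v\rangle),\qquad A_k:=\Id\ \text{ otherwise}.
\]
All $A_k$ have rank $d$ and satisfy $\|A_k\|\leq\sqrt n\,\sigma_d(A_k)$. So both gap inequalities hold for every $\tau$.

We have $\|A_{-1}\|=1$ and $\|A_0\|=\sqrt n$. Restriction to the hyperplanes $t=0$ and $\langle z,v\rangle=0$ gives $\sigma_{r+1}(A_{-1})\leq r^{-1/2}$ and $\sigma_{r+1}(A_0)\leq(n/r)^{1/2}$. Therefore
\[
\prod_{r=1}^d\sigma_r(A_{-1})\,\sigma_r(A_0)\leq\sqrt n\,c=\prod_{r=1}^d\sigma_r(A_0A_{-1}).
\]
This is the only non trivial case of \FI, which thus holds with $\DF=1$ for every $\mu$. Finally $(0,u)\in E_0$ and $F_0=\{0\}\oplus v^\perp$, so $\gamma(E_0,F_0)\leq c\leq(e/\sqrt n)^n$.
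\end{proof}

\appendix
\section{Basic results on exterior products}\label{app}

Comparisons between volumes and singular values are standard; see \cite{BM,GTQ,QTZ}. We include proofs in order to control the constants. Let $\sigma'_r(T)$ be the infimum of $\|T|V\|$ over closed subspaces $V$ of codimension $r-1$. Every $r$-dimensional subspace meets such a $V$ non trivially, so $\sigma_r\leq\sigma_r'$.

\begin{lemma}\label{lem:vol}
For $r\leq d+1$,
\[
\kappa^{-1}\prod_{i\leq r}\sigma_i'(T)\leq\Sigma_r(T)\leq\kappa\prod_{i\leq r}\sigma_i(T).
\]
Consequently, for an operator with $\sigma_d>0$,
\[
\sigma'_{d+1}\leq\kappa^2\sigma_{d+1},\qquad\Sigma_{d-1}\leq\kappa^2\,\Sigma_d/\sigma_d,\qquad\Sigma_{d+1}\leq\kappa^2\sigma_{d+1}\Sigma_d.
\]
Moreover, for every unit vector $u$ of a $d$-dimensional subspace $W$, there are unit vectors $x_2,\dots,x_d\in W$ with $\|u\wedge x_2\wedge\dots\wedge x_d\|\geq\kappa^{-1}$.
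\end{lemma}

\begin{proof}
Let $\epsilon>0$. Choose inductively unit vectors $x_i\in\bigcap_{l<i}\ker(\zeta_l\circ T)$ and unit forms $\zeta_i$ with $\zeta_i(Tx_i)=\|Tx_i\|\geq(1-\epsilon)\sigma_i'(T)$. The matrix $[\zeta_l(Tx_i)]$ is triangular. By Hadamard's inequality, the form $\zeta_1\wedge\dots\wedge\zeta_r$ has norm at most $r^{r/2}$, and at most $1$ in the Hilbert case. This proves the lower bound. The same construction for the identity of $W$, starting from $x_1=u$, proves the last claim.

The upper bound is classical in Hilbert spaces. In general, let $x_1,\dots,x_r$ be unit vectors spanning a space $Y$ with $\dim TY=r$. John's theorem gives Euclidean norms with $|x|\leq\|x\|\leq\sqrt r\,|x|$ on $Y$ and $\|y\|\leq|y|\leq\sqrt r\,\|y\|$ on $TY$. The Euclidean singular values of $T|Y$ are at most $r\sigma_i(T)$. So $Tx_1\wedge\dots\wedge Tx_r=c\,y_1\wedge\dots\wedge y_r$, where the $y_i$ are orthonormal and $|c|\leq r^r\prod_{i\leq r}\sigma_i(T)$. Finally $\|y_i\|\leq1$ and $r^r\leq\kappa$.
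\end{proof}

\begin{lemma}\label{lem:proj}
Every closed subspace $V$ of codimension $d$ is the kernel of a bounded projection $\Pi$ such that, for every operator $T$ and every simple vector $w$,
\[
\|\widehat Tw-\widehat T\widehat\Pi w\|\leq\sqrt d\,\kappa\,\|T|V\|\,\Sigma_{d-1}(T)\,\|w\|.
\]
\end{lemma}

\begin{proof}
Let $w=x_1\wedge\dots\wedge x_d$ with $\|x_i\|=1$. Replacing $x_i$ by $\Pi x_i$ one factor at a time gives
\[
\|\widehat Tw-\widehat T\widehat\Pi w\|\leq\|T|V\|\,\Sigma_{d-1}(T)\sum_{i=1}^dc_i,\qquad c_i:=\|x_i-\Pi x_i\|\prod_{l<i}\|\Pi x_l\|.
\]
In a Hilbert space, take $\Pi$ orthogonal and the $x_i$ orthonormal. Then $\sum c_i^2=1-\prod\|\Pi x_i\|^2\leq1$, so $\sum c_i\leq\sqrt d$.

In general, lift an Auerbach basis of $X/V$ to vectors of norm at most $1+1/d$. This gives a projection with kernel $V$ and $\|\Pi\|\leq d+1$. Then $\sum c_i\leq\frac{d+2}d\big((d+1)^d-1\big)\leq\kappa$. The estimate extends to all $w$ by the definition of the projective norm.
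\end{proof}

\end{document}
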